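\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf T}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\usd}{\operatorname{usd}}
\newcommand{\property}[2]{\par\smallskip\noindent{\bf P#1. #2.}}

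\begin{document}

\title[Renormalization up to a Timelike Boundary]{Frequency Analysis and
Interacting Quantum Fields:\\ Renormalization up to a Timelike Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct perturbatively interacting scalar fields on globally hyperbolic
space-times with a smooth timelike boundary, in every dimension and for
Dirichlet or Robin conditions. The interaction may reach the boundary or be
localized on it. Every renormalization prescription for the bulk of the kind
given by Brunetti and Fredenhagen, in particular the locally covariant one of
Hollands and Wald, is shown to extend to the boundary at all orders. The
extension is unique up to surface counterterms which obey the power counting of
flat space. Hence the Minkowskian classification of interactions persists in the
presence of a boundary. No symmetry, analyticity or convexity is assumed, and
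glancing rays are allowed.

As byproducts, we obtain an explicit formula for Hadamard states, short distance
bounds for them which are uniform up to the boundary, and an algebra of Wick
polynomials whose test functions need not vanish there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum fields are often confined by walls. The Casimir effect and the radiation
of moving mirrors are the standard examples, and in both the wall creates
ultraviolet singularities of its own. Already the renormalized square of a free
field diverges when the wall is approached, in four dimensions like the inverse
square of the distance \cite{DC}. An interaction which is renormalized in the
usual way can therefore not be integrated up to the wall, even at first order.
Symanzik \cite{Sym} and Diehl and Dietrich \cite{DD} argued, in the Euclidean
setting, that the remedy is local: the counterterms of the bulk are kept, and
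surface counterterms dictated by power counting are added.

For Lorentzian space-times without boundary, the renormalization problem was
solved by Brunetti and Fredenhagen \cite{BF}. They adapted the method of Epstein
and Glaser \cite{EG} and proved that polynomial interactions are classified on
every globally hyperbolic space-time as they are on Minkowski space. Hollands
and Wald \cite{HW1,HW2,HW3} made the construction locally covariant; see
\cite{BDF,KM} for later refinements. We extend the theorem of \cite{BF} to
space-times with boundary, and we retain local covariance in the interior. Below,
$[A]$ is the canonical dimension of a field $A$.

\begin{Main}
Let $M$ be a globally hyperbolic space-time of dimension $d\ge2$ with smooth
timelike boundary, and consider the Klein--Gordon field with Dirichlet or Robin
conditions. Every bulk prescription for time-ordered products extends to
time-ordered products of all polynomial fields on $M$ and on $\partial M$, with
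test functions which need not vanish at $\partial M$. Two extensions differ only
by finite counterterms on $\partial M$. Fields $A_1,\dots,A_n$ on
$X_1,\dots,X_n\in\{M,\partial M\}$ give rise to counterterms of dimension at most
\[
 d-1+\sum_{i=1}^n\bigl([A_i]-\dim X_i\bigr).
\]
Thus the Minkowskian classification of polynomial interactions holds on $M$.
\end{Main}

The terms are defined in Section 3, and the precise statements are Theorems
\ref{T:exist} and \ref{T:unique}.

The closest earlier results are of two kinds. In Euclidean signature, Borji and
Kopper \cite{BK1,BK2} proved the renormalizability of $\varphi^4_4$ on a flat half
space and studied its surface counterterms, and Albert \cite{Al} developed heat
kernel renormalization for a class of manifolds with boundary. In Lorentzian
signature, Wick polynomials for plane plates were studied by the method of images
in \cite{DNP}, while \cite{RS} concerns smoothened boundaries. For general
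timelike boundaries even the free theory is recent. Contini and Strohmaier
\cite{CS} proved the existence of Hadamard states for Dirichlet conditions.
Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} constructed a Hadamard parametrix
for Robin conditions, under assumptions which exclude glancing rays, accumulating
reflections and reflected caustics. We know of no construction of the interacting
theory up to a curved timelike boundary.

What is the obstacle? The known proofs multiply distributions with the help of
wave front sets, and they read the scaling behaviour off the Hadamard parametrix.
Near a curved wall, points which are arbitrarily close can be joined by rays with
arbitrarily many reflections, so no comparable parametrix is at hand. Moreover
$M^n$ has corners, and the distributions have to be extended exactly there.

We avoid both difficulties by following only the frequencies conjugate to a time
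function. Energy estimates show that the commutator function essentially
conserves the sign and the size of these frequencies. The estimates are uniform
when a small neighbourhood of a boundary point is magnified, and this replaces
the parametrix. Time-ordered products are sought among the distributions whose
positive and negative frequencies bound each other. This class is stable under
both steps of the Epstein--Glaser induction.

Several ideas are borrowed. The induction over a causal cover is that of
\cite{EG,BF,PS}. The extension by dyadic decomposition and Taylor subtraction
follows \cite{BF,Dang}, and the treatment of finite renormalizations follows
\cite{PS,BDF}. That smearing in time gives smoothness in space goes back to
Borchers \cite{Bor}. The observation that well-posedness alone propagates the sign
of the frequency, with no analysis of reflected rays, appears in \cite{CS}. Our
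formula for a state uses a smooth cutoff in time, as does the different
construction of \cite{BrumF}.

Section 2 treats the free field and its Wick polynomials. Section 3 lists the
defining properties of time-ordered products, and Section 4 constructs them away
from the configurations in which all points coincide on the boundary. Section 5
contains the extension theorem. In Section 6 we close the induction and determine
the counterterms. Section 7 states what remains open.

\section{Free Fields with a Boundary and Frequency Analysis}

Let $(M,g)$ be globally hyperbolic with smooth timelike boundary. By
\cite[Thm.~1.1 and Cor.~5.8]{AFS} we have $M=\R\times\Sigma$ and
$g=\beta\,dt^2-h_t$, the slices being Cauchy surfaces with boundary, and $M$ is the
closure of an open subset of a globally hyperbolic space-time $\wt M$ without
boundary. The causal relation of $M$ is closed. We fix the splitting, the
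extension $\wt M$, a smooth positive density $d\bx$ on $\Sigma$, and a collar of
$\partial\Sigma$. The collar gives a normal coordinate $z\ge0$ and a projection
$\pi$ onto $\partial M$. Smooth always means smooth up to the boundary.
Distributions act on smooth test functions whose compact supports may meet the
boundary.

A chart $x=(t,\bx)$ of $\wt M$ around $o\in M$ is \emph{adapted} if $g$ has the form
$\beta\,dt^2-h_t$ in it and if, on $M$, $t$ is the given time and $\bx$ is a chart
of $\Sigma$. For $o\in\partial M$ we also require that $x^{d-1}=z$, that
$M=\{z\ge0\}$, and that $\pi$ sets $z$ to zero. Such charts exist: extend $t$
across the boundary and transport the spatial coordinates along $\nabla t$. We take
their domains small and causally convex in $\wt M$. Then there is a constant $v$
such that, in the chart,
\begin{equation}\label{E:cone}
 x\in J^-(x')\quad\Longrightarrow\quad|\bx-\bx'|\le v\,(t'-t).
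\end{equation}

Let $P=\square_g+m_0^2+\kappa R$. We impose either $\varphi=0$ or
$\partial_\nu\varphi=r\varphi$ on $\partial M$, where $\nu$ is the unit normal and $r$
is a real smooth function. We use the well-posedness of the mixed problem: for
$f\in C_c^\infty(M)$ there is a unique smooth solution $G^\pm f$ of $Pu=f$ which
obeys the boundary condition and vanishes for $\pm t\ll0$, and its support lies in
$J^\pm(\supp f)$. See \cite{CS,CDJ}. (A variable $r$ is removed by multiplying $u$
with a positive function. This adds only lower order terms to $P$, which do not
affect the energy estimates.) We put $E=G^--G^+$ and identify $E$ with its kernel
with respect to the metric volume $\sqrt{|g|}\,dt\,d\bx$. Transposition is denoted
by $\tr$, and $\wt E$ is the corresponding kernel on $\wt M$.

\subsection{Frequency bounds and Hadamard states}

Write $s_+=\max(s,0)$. For $\tau\in\R^n$ and $a,b\in\R$ set
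\begin{gather*}
 \br\tau=1+\sum_i|\tau_i|,\qquad[\tau]_\pm=1+\sum_i(\pm\tau_i)_+,\qquad
 [\tau]=\min([\tau]_+,[\tau]_-),\\
 [a,b]_*=1+\min(a_+,(-b)_+),\qquad e_\tau=\exp\Bigl(i\sum_i\tau_it_i\Bigr).
\end{gather*}
Each of these weights $W$ is \emph{temperate}, that is,
$W(\tau+\sigma)\le W(\tau)\br\sigma$. Since
$\br\tau=\br{\sum\tau_i}+2([\tau]-1)$, we also have
\begin{equation}\label{E:total}
 \br\tau\le2\,\br{\textstyle\sum_i\tau_i}\,[\tau].
\end{equation}
For a compactly supported kernel $w(x,x')$ let
$\wh w(a,b)=\int w\,e^{i(at+bt')}\,dt\,dt'$. This is a distribution in $(\bx,\bx')$.

\begin{Def}
A family of kernels $w$ is \emph{bounded in $\cE$} if for every test function
$\chi(x,x')$ and all $k,N$ there are $l,C$ such that all its members satisfy
\[
 \|\wh{\chi w}(a,b)\|_{C^k}\le C\br{a,b}^{-N}[a,b]^l .
\]
It is \emph{bounded in $\cW$} if this holds with $[a,b]_*$ in place of $[a,b]$.
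\end{Def}

Multiplication by a cutoff becomes convolution with a rapidly decreasing function.
As the weights are temperate, both conditions are local. They are preserved by
smooth factors, by derivatives and by restriction of an argument to $\partial M$.
We shall use two further consequences of the definition.
\begin{itemize}
\item[{\bf F1.}] A bounded family in $\cE$, integrated against a test function of
one time variable, is bounded in $C^\infty$ in the remaining variables. Indeed
$[a,b]\le\br a$.
\item[{\bf F2.}] A bounded family of symmetric kernels in $\cW$ is bounded in
$C^\infty$. Indeed $\min([a,b]_*,[b,a]_*)=1$.
\end{itemize}

Our estimates come from the following model. Let $\Sigma_0$ be a compact manifold
with smooth, possibly empty, boundary and with a fixed density. Let $\mathsf V$ be
$H^1_0(\Sigma_0)$ or $H^1(\Sigma_0)$, and define $A(t):\mathsf V\to\mathsf V'$ by
\[
 \br{A(t)u,u'}=\int_{\Sigma_0}(q^{ij}\partial_iu\,\partial_ju'+q_0uu')
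 +\int_{\partial\Sigma_0}q_1uu' .
\]
The coefficients are real, $q^{ij}$ is symmetric and positive definite, and all
depend smoothly on $(t,\bx)$ and on a parameter $\theta$ in a compact cube.

\begin{Lemma}\label{L:model}
Let $G^\pm_\theta$ be the retarded and advanced inverses of $Q=\partial_t^2+A(t)$ and
let $E_\theta=G_\theta^--G_\theta^+$. For every $\gamma$ the family
$\partial_\theta^\gamma E_\theta$ is bounded in $\cE$.
\end{Lemma}

\begin{proof}
\emph{Step 1: regularity in time.} If $f\in C^\infty(\R;\mathsf V')$ vanishes for
$t\le-T$, then $u=G^+f$ satisfies, uniformly in $\theta$,
\begin{equation}\label{E:energy}
 \|u\|_{C^j([-T,T];\mathsf V)}\le C_{j,T}\|f\|_{C^{j+1}([-T,T];\mathsf V')} .
\end{equation}
This is the usual energy method \cite{LM}. The derivative $u_j=\partial_t^ju$ solves
\[
 Qu_j=f_j:=\partial_t^jf-\sum_{i<j}\tbinom ji A^{(j-i)}u_i .
\]
Choose $\Lambda$ so that $A+\Lambda$ is coercive on $[-T,T]$. For real $f$ the energy
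$e=\|\dot u_j\|^2+\br{(A+\Lambda)u_j,u_j}$ obeys $\dot e\le2\br{f_j,\dot u_j}+Ce$.
Integrate this, using
$\int\br{f_j,\dot u_j}=\br{f_j,u_j}-\int\br{\dot f_j,u_j}$. The source $f_j$ contains
only the $u_i$ with $i<j$, and $\dot f_j$ only those with $i\le j$. Hence Gronwall's
lemma and induction on $j$ give \eqref{E:energy}. The same estimate for Galerkin
approximations gives existence. It holds likewise for $G^-=(G^+)^\tr$, and the
resolvent identity gives $\partial_\theta G^\pm=-G^\pm(\partial_\theta A)G^\pm$.

\emph{Step 2: frequencies.} Let $f=\chi(t)e^{ibt}\psi$ and $f'=\chi(t)e^{iat}\psi'$,
where $\chi\in C_c^\infty(\R)$ and $\psi,\psi'$ are unit vectors of $L^2(\Sigma_0)$.
By \eqref{E:energy} and integration by parts,
\[
 |\br{f',G^+f}|\le C_N\br a^{-N}\br b^{N+1}.
\]
By transposition the same holds with $a$ and $b$ interchanged. For $ab<0$ these two
estimates give a bound $C\br{a,b}^{-N}[a,b]^l$.

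Now let $a,b\ge0$; the case $a,b\le0$ follows by complex conjugation. Let $\Pi$ be
convolution in time with $k(t)=\frac{i}{2\pi}\zeta(t)(t+i0)^{-1}$, where
$\zeta\in C_c^\infty$ equals $1$ near $0$. It multiplies $e^{ibt}$ by
$1_{b>0}+O(\br b^{-\infty})$. Thus $(1-\Pi)f=O(\br b^{-\infty})$ and
$\Pi^\tr f'=O(\br a^{-\infty})$ in $C_c^\infty(\R;\mathsf V')$. For $u=G^+f$ we have
\[
 Q(1-\Pi)u=(1-\Pi)f+[\Pi,Q]u .
\]
The commutator has the kernel $k(t-s)(A(s)-A(t))$, which is smooth and properly
supported, with values in the bounded maps $\mathsf V\to\mathsf V'$. If we pair a
time derivative of $[\Pi,Q]u$ with a unit vector of $\mathsf V$, we therefore get
$\br{F,G^+f}=\br{G^-F,f}$ with $F$ in a bounded subset of
$C_c^\infty(\R;\mathsf V')$, locally uniformly in $t$. This is
$O(\br b^{-\infty})$. So \eqref{E:energy} gives $(1-\Pi)u=O(\br b^{-\infty})$ in
$C^\infty(\R;\mathsf V)$. Consequently both terms in
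\[
 \br{f',G^+f}=\br{f',(1-\Pi)u}+\br{G^-\Pi^\tr f',f}
\]
are $O(\br a^{-\infty}\br b^{-\infty})$.

For $\partial_\theta^\gamma G^+$ the first two estimates of this step hold with a
larger power in place of $N+1$, by the resolvent identity. In particular all
$\theta$-derivatives of $\br{f',G^+f}$ are polynomially bounded. Interpolation between
the $C^0$ and the $C^j$ norms in $\theta$ then shows that they too decrease rapidly
for $ab\ge0$. This proves the bounds defining $\cE$, with the operator norm on
$L^2(\Sigma_0)$ in place of the $C^k$ norm.

\emph{Step 3: regularity in space.} Work on a compact time interval, and put
$K=(A(t)+\Lambda)^{-1}(\Lambda-\partial_t^2)$. From $QE_\theta=0$ and
$E_\theta^\tr=-E_\theta$ we get $E_\theta=K^jE_\theta(K^j)^\tr$. By elliptic
regularity for the Dirichlet and Robin problems \cite{LM}, $(A+\Lambda)^{-1}$ maps
$H^s$ to $H^{s+2}$ for $s\ge0$, smoothly in $(t,\theta)$. Hence
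$K^j=\sum_iR_i(t)\partial_t^i$ with smooth families $R_i:L^2\to H^{2j}$, and
\[
 E_\theta(t,t')=\sum_{i,i'}R_i(t)\,\partial_t^i\partial_{t'}^{i'}E_\theta(t,t')\,
 R_{i'}(t')^\tr .
\]
Let $2j>k+\frac12\dim\Sigma_0$. By Sobolev embedding, if $R,R':L^2\to H^{2j}$ and
$B:L^2\to L^2$ are bounded, the kernel of $RBR'^\tr$ has $C^k$ norm at most
$C\|R\|\|B\|\|R'\|$. Now cut off in time and take Fourier transforms. The factors
$R_i$ turn into convolutions with rapidly decreasing functions, and these preserve
the bounds of Step 2.
\end{proof}

With $\mathsf a=\sqrt{|g|}/\beta$, the operator
$\mathsf a^{-1/2}\sqrt{|g|}\,P\,\mathsf a^{-1/2}$, together with its boundary
condition, has the form $\partial_t^2+A(t)$. By finite propagation speed, the
restriction of $E$ to a compact set depends only on a compact part of $\Sigma$. This
part can be embedded in a compact $\Sigma_0$: cut $\Sigma$ along a hypersurface
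transversal to $\partial\Sigma$, double along the cut, and extend the coefficients.
Therefore $E\in\cE$.

\begin{Def}
A quasi-free state is \emph{Hadamard} if its two-point function $\omega$ lies in
$\cW$. Thus $\omega\in\cW$ is of positive type, $\omega-\omega^\tr=iE$, and
$\omega(Pf,\cdot)=0$ for test functions $f$ which obey the boundary condition.
\end{Def}

By {\bf F2}, two such kernels differ by a smooth function on $M\times M$.

Let $\wt\omega$ be the two-point function of an ordinary Hadamard state on $\wt M$.
By \cite{Rad}, its wave front set consists of pairs of non-zero null covectors
$(k,k')$ with the same time orientations as for the Minkowski vacuum. So in an
adapted chart the full Fourier transform of $\chi\wt\omega$ decreases rapidly outside
a cone $|k|+|k'|\le C\min(a,-b)$, where $a,b$ are the time components. Integration
over the spatial components shows that $\wt\omega\in\cW$ in the chart.

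\begin{Prop}\label{P:state}
Let $h\in C_c^\infty(\R)$ be real with $\int h^2=1$. Put
$U_f=h(t)\,\mathsf a^{1/2}Ef$ and $\wh U_f(s)=\int e^{ist}U_f\,dt$. Then
\[
 \omega(f,f')=\frac1\pi\int_0^\infty s\int_\Sigma\wh U_f(-s)\,\wh U_{f'}(s)\,d\bx\,ds
\]
defines a Hadamard state.
\end{Prop}

\begin{proof}
The function $U_f$ is smooth and compactly supported. Positivity and the field
equation are evident. With $u=Ef$ and $u'=Ef'$, Green's formula gives
$E(f,f')=\int_\Sigma\mathsf a\,(u\,\partial_tu'-u'\partial_tu)\,d\bx$ at every time.
Averaging with $h^2$ we get $E(f,f')=2\int U_f\,\partial_tU_{f'}\,dt\,d\bx$. By
Plancherel's formula this says $\omega-\omega^\tr=iE$.

For a test function $\chi$, the kernel $h\mathsf a^{1/2}E\chi$ lies in $\cE$ and has
compact support. For $s>0$ we have $[-s,a]\le1+a_+$ and $[s,b]\le\br s$. Hence the
$C^k$ norm of the transform of $(\chi\otimes\chi)\omega$ is at most
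\[
 C\int_0^\infty s\,\br{s,a}^{-N_1}(1+a_+)^{l_1}\,\br b^{-N}\br s^{l}\,ds ,
\]
where $l$ depends on $N$, and $l_1$ on $N_1$. The choice $N_1=N+l+3$ gives the bound
$C\br{a,b}^{-N}(1+a_+)^{l_1}$. Exchanging the two factors gives the same bound with
$(-b)_+$ in place of $a_+$. So $\omega\in\cW$.
\end{proof}

From now on $\omega$ and $\wt\omega$ are arbitrary Hadamard two-point functions on $M$
and $\wt M$.

\subsection{Behaviour at short distances}

Fix an adapted chart around $o\in\partial M$. We distinguish two cases. In the
\emph{boundary case} the points range over the half space $\{z\ge0\}$ or its
boundary, and $Y=\{z=0\}$. In the \emph{bulk case} they range over $\R^d$, and
$Y=\R^d$. For a distribution $u$ in $n$ points and $p\in Y$, put
\[
 u_{p,\eps}(x_1,\dots,x_n)=u(p+\eps x_1,\dots,p+\eps x_n).
\]
Let $\cD^\gamma$ denote a monomial in the generators of simultaneous translations of
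all points along $Y$. Then $\partial_p^\gamma u_{p,\eps}=(\cD^\gamma u)_{p,\eps}$.

\begin{Prop}\label{P:short}
In the boundary case, let $\Omega$ be a bounded open set of pairs of points. There is
$\eps_0>0$ such that, for all $\gamma$ and $D>d-2$, the family
\[
 \eps^D(\cD^\gamma\omega)_{p,\eps},\qquad|p-o|<\eps_0,\quad0<\eps<\eps_0,
\]
is bounded in $\cW$ on $\Omega$. The same holds for $\wt\omega$ in the bulk case.
\end{Prop}

\begin{proof}
We write the proof for $\omega$; it is the same for $\wt\omega$.

First we show that $\mathsf E^{p,\lambda}=i\lambda^{d-2}E_{p,\lambda}$ and its
$p$-derivatives are bounded in $\cE$ for points in $(-3,3)^d$, if $p$ is near $o$ and
$0<\lambda\le\lambda_1$. The kernel $\lambda^{d-2}E_{p,\lambda}$ belongs to the
rescaled operator. Its coefficients are those of $\sqrt{|g|}\,P$ at $p+\lambda x$, with
a factor $\lambda^2$ in the potential and a factor $\lambda$ in the Robin term. They
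are smooth in $\theta=(p,\lambda)$ up to $\lambda=0$. Let $R=4+6v$, and let
$\zeta\ge0$ be a test function on $(-2R,2R)^d$ which equals $1$ on $[-R,R]^d$. If we
evaluate the coefficients at $p+\lambda\zeta(x)x$ instead, we obtain a model on
$\Sigma_0=(\R/4R\mathbb Z)^{d-2}\times[0,2R]$, or on a torus in the bulk case. By
\eqref{E:cone}, retarded and advanced solutions with sources in $(-3,3)^d$ stay inside
$[-R,R]^d$ for $|t|\le3$. So they agree with those of the model, and Lemma
\ref{L:model} applies.

Next we recover $\omega$ from $E$. Let $\cH$ multiply the transform in the first time
variable by $1_{a>0}$. It is convolution with $(2\pi i)^{-1}(t-i0)^{-1}$, and it
commutes with translations and dilations. Let $\chi\in C_c^\infty((-2,2))$ equal $1$ on
$[-1,1]$, and put $\psi(t)=\chi(t)-\chi(2t)$. Given $\eps$, choose
$\lambda_0=2^J\eps\in(\lambda_1/2,\lambda_1]$ and put
$\chi_0=\chi((t-p^0)/\lambda_0)$. Where $\chi_0=1$ we have
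\[
 \omega=\cH(\chi_0\,iE)+\mathsf r,\qquad
 \mathsf r=(1-\cH)(\chi_0\omega)+\cH(\chi_0\omega^\tr).
\]
Since $\omega\in\cW$, the function $\mathsf r$ is smooth in $(p,x,x')$, uniformly in
$\lambda_0$. A dyadic decomposition of $\chi_0$ gives, for $|x|,|x'|<\frac12$,
\[
 \omega_{p,\eps}(x,x')=\mathsf r_{p,\eps}(x,x')
 +\eps^{2-d}\,\cH(\chi\mathsf E^{p,\eps})(x,x')
 +\sum_{\lambda}\lambda^{2-d}\,\cH(\psi\mathsf E^{p,\lambda})
 \Bigl(\frac{\eps x}\lambda,\frac{\eps x'}\lambda\Bigr),
\]
where $\lambda=2\eps,4\eps,\dots,\lambda_0$. The family $\cH(\chi\mathsf E^{p,\eps})$ is
bounded in $\cW$, because $[a,b]=[a,b]_*$ for $a>0$. In the sum, the first time argument
lies in $[-\frac14,\frac14]$, whereas $\psi$ vanishes on $[-\frac12,\frac12]$. So $\cH$
acts there by integration against a smooth function. By {\bf F1}, the functions
$\cH(\psi\mathsf E^{p,\lambda})$ are bounded in $C^\infty$ on this region. All this
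applies to the $p$-derivatives as well. Finally
$\sum_\lambda\lambda^{2-d}\le C\eps^{2-d}(1+|\log\eps|)$. This proves the claim for
$|x|,|x'|<\frac12$, and a fixed dilation gives it for $\Omega$.
\end{proof}

\subsection{Wick polynomials up to the boundary}

Let $\X=X_1\times\dots\times X_n$ with $X_i\in\{M,\partial M\}$, or let $\X$ be a
product of copies of an adapted chart. Let $\|G\|_{m,l}$ be the supremum of the
derivatives of $G$ of order at most $m$ in the spatial variables and at most $l$ in
the times.

\begin{Def}
A family of distributions $u$ on an open set $\Omega\subset\X$ is \emph{bounded in
$\cT^m$} if for every compact $K\subset\Omega$ and every $N$ there are $l,C$ such that
all its members satisfy
\begin{equation}\label{E:T}
 |u(e_\tau G)|\le C\br\tau^{-N}[\tau]^l\,\|G\|_{m,l},\qquad
 \tau\in\R^n,\quad\supp G\subset K.
\end{equation}
We write $u\in\cT$ if $u$ lies in some $\cT^m$ near each point.
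\end{Def}

It is essential that $m$ does not depend on $N$. The condition is local and is
preserved by bounded families of smooth factors. A derivative raises $m$ by at most one.

For $w\in\cW$ let $w^\eta$ be its convolution in both time variables with one and the
same real mollifier of width $\eta$. This is a smooth function.

\begin{Thm}\label{T:product}
Let $u(x_1,\dots,x_n)\in\cT^m$ and $u'(x'_1,\dots,x'_{n'})\in\cT^{m'}$, and let
$w_1,\dots,w_k\in\cW$. For any indices $i(e)$, $j(e)$ the limit
\[
 (u\otimes u')\prod_ew_e=
 \lim_{\eta\to0}\,(u\otimes u')\prod_{e=1}^kw_e^\eta(x_{i(e)},x'_{j(e)})
\]
exists and lies in $\cT^{m+m'}$. Bounded families of factors give bounded families of
products, uniformly in $\eta$. The limit is unchanged if $u$ and $u'$ are replaced by
bounded families which converge weakly to them as $\eta\to0$.
\end{Thm}

\begin{proof}
We may assume that the $w_e$ have compact support. The part of $\wh w_e$ outside the
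quadrant $a\ge0\ge b$ decreases rapidly. It contributes a smooth factor, which we
absorb into the test function. By Fourier inversion it remains to estimate
\begin{equation}\label{E:conv}
 \int_{a_e\ge0\ge b_e}\Bigl|(u\otimes u')\Bigl((e_{\tau-\alpha}\otimes e_{\sigma-\beta})
 \,G\prod_e\wh w_e(a_e,b_e)\Bigr)\Bigr|\,da\,db ,
\end{equation}
where $\alpha_i=\sum_{i(e)=i}a_e\ge0$ and $\beta_j=\sum_{j(e)=j}b_e\le0$. The mollifiers
only insert bounded factors which tend to $1$.

Apply \eqref{E:T} to $u'$ and then to $u$. As the $\wh w_e(a_e,b_e)$ do not depend on
the times, only their $C^{m+m'}$ norms enter. Given $N$, we choose the exponents in the
following order. By temperateness, the weight for $u'$ satisfies
\[
 \br{\sigma-\beta}^{-N}[\sigma-\beta]^{l_1}\le\br\sigma^{-N}[\sigma]_+^{l_1}\br b^{N+l_1}.
\]
Next, the definition of $\cW$ gives $l_2$ with
\[
 \prod_e\|\wh w_e(a_e,b_e)\|_{C^{m+m'}}\le C\br b^{-N-l_1-k-1}\br a^{l_2}.
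\]
Finally, $\alpha\ge0$ implies $[\tau-\alpha]\le[\tau]_+$, and both $\br\tau$ and
$\br a=\br\alpha$ are at most $[\tau]_+\br{\tau-\alpha}$. With $N_1=N+l_2+k+1$, the
weight for $u$ therefore satisfies
\[
 \br{\tau-\alpha}^{-N_1}[\tau-\alpha]^{l_3}\le
 \br\tau^{-N}\br a^{-l_2-k-1}[\tau]_+^{N_1+l_3}.
\]
So the integrand in \eqref{E:conv} is at most
\[
 C\br a^{-k-1}\br b^{-k-1}\,\br{\tau,\sigma}^{-N}[\tau,\sigma]_+^l\,\|G\|_{m+m',l}
\]
for some $l$. If we exchange the roles of $u$ and $u'$ and use $\beta\le0$, we get the
same bound with $[\tau,\sigma]_-$. This proves \eqref{E:T}. The statements on limits
follow by dominated convergence.
\end{proof}

Being a limit of products with smooth functions, this product is local, obeys the
Leibniz rule in charts, and commutes with translations and dilations.

A \emph{field} on $X\in\{M,\partial M\}$ is a polynomial $A(x;\varphi)$, $x\in X$, in a
real function $\varphi\in C^\infty(M)$ and finitely many of its derivatives at $x$, with
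smooth coefficients. Normal derivatives are allowed on $\partial M$. A factor
$\partial^\alpha\varphi$ has dimension $\frac{d-2}2+|\alpha|$, and $[A]$ is the largest
dimension of a monomial which occurs in $A$. The shifted field is
$A^\varphi(x;\varphi')=A(x;\varphi+\varphi')$.

A \emph{Wick distribution} on $\X$ is a map $\varphi\mapsto F[\varphi]$ which is locally
a finite sum of terms $u(x)\prod_iB_i(x_i;\varphi)$, with $u\in\cT$ and fields $B_i$. As
in \cite{BDF}, it stands for the corresponding expression normal ordered with respect to
$\omega$. Its adjoint $F^*$ is the complex conjugate. For $F$ on $\X$ and $F'$ on $\X'$,
Wick's formula
\[
 F\star F'=\sum_k\frac1{k!}\Bigl\langle\omega^{\otimes k},
 \frac{\delta^kF}{\delta\varphi^k}\otimes\frac{\delta^kF'}{\delta\varphi^k}\Bigr\rangle
\]
defines a Wick distribution on $\X\times\X'$, by Theorem \ref{T:product}.

For the smooth kernels $\omega^\eta$ this product is associative and obeys
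$(F\star F')^*=F'^*\star F^*$, and for smeared $F$ one has $(F^*\star F)[0]\ge0$. By
Theorem \ref{T:product} all three properties survive the limit. Hence the smeared Wick
distributions span a $*$-algebra, on which $F\mapsto F[0]$ is a state extending the given
one. In its GNS representation, Wick distributions are operator-valued distributions on
a common invariant dense domain. Moreover $F\star F'=F'\star F$ wherever the two groups
of points are causally disjoint, because $\omega=\omega^\tr$ there.

\section{Local Perturbation Theory in the Presence of a Boundary}

\subsection{The local $S$-matrix}

Let $V$ be the sum of a compactly supported field on $M$ and one on $\partial M$. The
local $S$-matrix is the formal series
\[
 S(V)=1+\sum_{n\ge1}\frac{i^n}{n!}\int T(V,\dots,V),
\]
where each point is integrated with the metric volume of $M$ or of $\partial M$.
Interacting fields are generated by $S(V)^{-1}\star S(V+V')$. We thus have to construct
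the time-ordered products $T(A)$ for tuples $A=(A_1,\dots,A_n)$ of fields on
$X_1,\dots,X_n$. We write $[A]=\sum_i[A_i]$, $A_I=(A_i)_{i\in I}$ and $T_0(A)=T(A)[0]$.

The new divergences sit on the \emph{boundary diagonal}
\[
 L=\{x_1=\dots=x_n\in\partial M\}\subset\X,\qquad\text{of codimension}\quad
 c=\sum_i\dim X_i-(d-1).
\]
Near $L$ we use, in an adapted chart, the coordinates $y=\pi(x_1)\in Y$ and
$\xi=x-(y,\dots,y)$. The variable $\xi$ ranges over a closed convex cone of dimension
$c$, and $\cD=\partial_y$. In the bulk case $L$ denotes the whole small diagonal,
$y=x_1$ and $c=(n-1)d$.

\begin{Def}\label{D:sd}
We write $\sd u\le D$ near a point of $L$ if there $u$ is a smooth function of $y$ with
values in the distributions in $\xi$, and if
\[
 \br{u(y,\cdot),\vartheta(\cdot/\lambda)}=O(\lambda^{c-D'}),\qquad\lambda\to0,
\]
for each $y$, each test function $\vartheta$ and each $D'>D$.
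\end{Def}

This is Steinmann's scaling degree on the fibres $y=\mathrm{const}$, cf.\ \cite{BF}. By
the Banach--Steinhaus theorem the estimate is uniform for bounded sets of $\vartheta$.
Hence the condition is preserved by smooth factors. It is also preserved by changes of
adapted charts, since these respect $L$ and the fibres.

\subsection{Defining properties}

For a non-empty proper subset $I$ of $\{1,\dots,n\}$, let $\cC_I$ be the open set on
which $x_i\notin J^-(x_j)$ for all $i\in I$, $j\in I^c$. We require the following.

\property{1}{Well-posedness and spectrality} $T(A)$ is a Wick distribution on $\X$. It
is linear over $C^\infty(X_i)$ in each $A_i$. For a single field of degree at most one,
$T(A)=A$.

\property{2}{Symmetry} $T(A)$ is invariant under simultaneous permutations of the fields
and the points.

\property{3}{Causality} $T(A)=T(A_I)\star T(A_{I^c})$ on $\cC_I$.

\property{4}{Unitarity} $S(V^*)^*=S(V)^{-1}$.

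\property{5}{Wick expansion} $T(A)[\varphi]=T_0(A_1^\varphi,\dots,A_n^\varphi)$.

\property{6}{Scaling} $\sd T_0(A)\le[A]$ near every point of $L$.

\smallskip
A \emph{bulk prescription} is a family $\wt T$ on $\wt M$, normal ordered with respect to
$\wt\omega$, which has these six properties in their usual form. That is, $L$ is the
small diagonal, the product $\wt\star$ is formed with $\wt\omega$ by H\"ormander's
criterion, and membership in $\cT$ is replaced by a wave front set condition: the wave
front set of $\wt T_0(A)$ contains no $(k_1,\dots,k_n)$ with all $k_i$ in the closed
forward cone, or with all $k_i$ in the closed backward cone.

We quote the fact that bulk prescriptions exist. This is the theorem of \cite{BF}, in the
form with derivative couplings and unitarity given in \cite{HW2,HW3}; see also
\cite{BDF}. The microlocal spectrum condition of these papers implies both our wave front
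set condition and the smoothness in $y$. By \cite{HW2,HW3}, the prescription may be
chosen locally covariant.

In an adapted chart $\wt\omega^\eta\to\wt\omega$ in H\"ormander's topology, and products
are sequentially continuous in that topology \cite[Sect.~8.2]{Hor}. So $\wt\star$ agrees
with the product of Theorem \ref{T:product} whenever both are defined.

Call an open subset $O$ of the interior of $M$ a \emph{bulk region} if it is causally
convex in $\wt M$. Then $O$ is globally hyperbolic, and $M$ and $\wt M$ induce the same
causal relation on it. By uniqueness of the Green operators of $O$ we have $E=\wt E$ on
$O\times O$. Hence $w=\omega-\wt\omega$ is real and symmetric there, and it is smooth by
{\bf F2}. The change of normal ordering
\[
 \Gamma_w=\exp\Bigl(\frac12\Bigl\langle w,\frac{\delta^2}{\delta\varphi^2}\Bigr\rangle\Bigr)
 \qquad\text{obeys}\qquad\Gamma_w(F\,\wt\star\,F')=\Gamma_wF\star\Gamma_wF' .
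\]
We fix a bulk prescription. Our last requirement says that the boundary does not alter
the renormalization of the interior.

\property{7}{Agreement with the bulk} $T(A)=\Gamma_w\wt T(A)$ on $O^n$, for every bulk
region $O$ and all fields $A_i$ on $M$.

\smallskip
For example, take the vacua of the massless field on a Dirichlet half space and on
Minkowski space, with $d=4$. Then {\bf P7} gives
$T(\varphi^2)=\wt T(\varphi^2)-(4\pi z)^{-2}$ for $z>0$. Plain normal ordering with
respect to $\omega$ would violate {\bf P7}. In $\varphi^4$ theory it amounts to a mass
counterterm in the bulk which diverges at the wall.

\section{Inductive Construction up to the Boundary Diagonal}

Let $n\ge1$, and suppose that {\bf P1}--{\bf P7} hold for fewer than $n$ factors.

\begin{Lemma}\label{L:cover}
The sets $\cC_I$, together with the sets $O^n$ if all $X_i=M$, cover $\X\setminus L$.
\end{Lemma}

\begin{proof}
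Suppose the points do not all coincide. Choose $x_j$ with the largest time and put
$I=\{i:x_i=x_j\}$. Then $x\in\cC_I$, because $t$ increases strictly along causal curves.
If the points coincide in the interior, they lie in a bulk region, by strong causality of
$\wt M$.
\end{proof}

\begin{Prop}\label{P:off}
Properties {\bf P3} and {\bf P7} define a unique Wick distribution $T^\circ(A)$ on
$\X\setminus L$. It satisfies {\bf P1}, {\bf P2} and {\bf P5} there.
\end{Prop}

\begin{proof}
We check that the definitions agree on overlaps, as in \cite[Sect.~4]{BF}. On
$\cC_I\cap\cC_J$, causality at lower orders gives
\[
 T(A_I)\star T(A_{I^c})=T(A_{I\cap J})\star T(A_{I\cap J^c})\star
 T(A_{I^c\cap J})\star T(A_{I^c\cap J^c}),
\]
where empty factors are omitted. The two middle factors have causally disjoint arguments,
so they commute. After exchanging them we obtain $T(A_J)\star T(A_{J^c})$. On
$O^n\cap\cC_I$ we have
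\[
 \Gamma_w\wt T(A)=\Gamma_w\wt T(A_I)\star\Gamma_w\wt T(A_{I^c})=T(A_I)\star T(A_{I^c}).
\]
On the intersection of two sets $O^n$ the formulas are identical.

The coefficients lie in $\cT$. On $\cC_I$ this follows from Theorem \ref{T:product}. Near
the interior diagonal it follows from Proposition \ref{P:degree}(a) below, which concerns
$\wt T$ alone. Multilinearity, normalization and symmetry are inherited from the defining
formulas. So is {\bf P5}, because $\star$ and $\Gamma_w$ commute with shifts of $\varphi$.
\end{proof}

By {\bf P5}, it remains to extend the numerical distributions $T^\circ_0(A)$ to $L$.

\section{Uniform Scaling Degree and the Extension of Distributions}

The degree $\sd$ does not control products, so we introduce a stronger notion which does.
In this section we work in a fixed adapted chart, in the boundary case or in the bulk
case. We identify $\X$ with the corresponding product of half spaces, hyperplanes or full
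spaces, so that $\dim\X=\dim Y+c$.

\subsection{The uniform scaling degree}

\begin{Def}
We write $\usd u\le D$ at $o\in Y$ if for every bounded open $\Omega\subset\X$ there are
$m$ and $\eps_0>0$ such that, for all $\gamma$ and $D'>D$, the family
\[
 \eps^{D'}(\cD^\gamma u)_{p,\eps},\qquad p\in Y,\quad|p-o|<\eps_0,\quad0<\eps<\eps_0,
\]
is bounded in $\cT^m$ on $\Omega$. We write $\usd u\le D$ \emph{off $L$} if this is
required only when $\overline\Omega\cap L=\emptyset$.
\end{Def}

Note that $m$ is independent of $\gamma$. The condition is preserved by smooth factors and
by permutations of the points. Taking $\eps$ fixed, we see that it implies $u\in\cT$ near
$(o,\dots,o)$.

\begin{Lemma}\label{L:crit}
In this definition it suffices to prove \eqref{E:T} with $\br\tau^{N_0}$ in place of
$\br\tau^{-N}$, for one $N_0$ which does not depend on $\gamma$.
\end{Lemma}

\begin{proof}
Let $\cD_0=\sum_i\partial_{t_i}$. Then $\cD_0e_\tau=i(\sum\tau_i)e_\tau$ and
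$\cD_0(u_{p,\eps})=\eps(\cD_0u)_{p,\eps}$. Integration by parts thus gains any power of
$\br{\sum\tau_i}^{-1}$. It costs only time derivatives of $G$ and a larger $\gamma$. Now
use \eqref{E:total}.
\end{proof}

Let $\|H\|_{m,l;\lambda}$ be defined like $\|H\|_{m,l}$, with a factor $\lambda$ for each
derivative.

\begin{Lemma}\label{L:box}
Let $K$ be a compact set of values of $\xi$. Assume that $\usd u\le D$ at $o$, or that
$\usd u\le D$ off $L$ and $0\notin K$. Multiply $u$ by a function $\zeta(y)$ which equals
$1$ near $o$ and has sufficiently small support. Then there are $m$ and $\lambda_0$ such
that the following holds for all $\gamma$, $D'>D$ and $\lambda\le\lambda_0$, with $l$ and
$C$ independent of $\lambda$.
\begin{itemize}
\item[(a)] If $H$ is supported where $\xi\in\lambda K$ and $y$ lies in a ball of radius
$r\ge\lambda$, then
\[
 |\cD^\gamma u(e_\sigma H)|\le C\,r^{\dim Y}\lambda^{c-D'}[\lambda\sigma]^l\,
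 \|H\|_{m,l;\lambda}.
\]
\item[(b)] If $\supp\vartheta\subset K$, then
$y\mapsto\br{\cD^\gamma u(y,\cdot),\vartheta(\cdot/\lambda)}$ is a smooth function, bounded
by $C_\vartheta\lambda^{c-D'}$.
\end{itemize}
In particular, $\usd u\le D$ at $o$ implies $\sd u\le D$ near $o$.
\end{Lemma}

\begin{proof}
Apply the definition to a neighbourhood $\Omega$ of $\{|y|\le1\}\times K$. A partition of
unity in $y$ at scale $\lambda$ splits $H$ into $O((r/\lambda)^{\dim Y})$ pieces. After
rescaling, each contributes at most
$C\lambda^{\dim\X-D'}[\lambda\sigma]^l\|H\|_{m,l;\lambda}$. This gives (a).

In (b) we have, a priori, a compactly supported distribution in $y$. Its Fourier
transform at $k$, multiplied by $k^{\gamma'}$, equals
$\cD^{\gamma+\gamma'}u(e^{iky}\vartheta(\xi/\lambda))$ up to a phase. Apply (a) with $r=1$
and $\sigma=(k_0,0,\dots,0)$, so that $[\lambda\sigma]=1$, and include the spatial part of
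$e^{iky}$ in $H$. We obtain the bound $C\lambda^{c-D'}\br k^m$. Since $m$ does not depend
on $\gamma'$, the Fourier transform is $O(\lambda^{c-D'}\br k^{-\infty})$. This proves (b).

For the last statement let $K$ be the unit ball. Then (b) with $\lambda=\lambda_0$ gives
the smoothness in $y$, and every $\vartheta$ is a dilate of a function supported in $K$.
\end{proof}

\subsection{Extension to the diagonal}

\begin{Thm}\label{T:ext}
Let $u^\circ$ be defined off $L$, with $\usd u^\circ\le D$ off $L$ at $o$. Then near $o$ it
has an extension $u$ with $\usd u\le D$ at $o$.
\end{Thm}

\begin{proof}
If $c=0$, take $u=0$. Otherwise let $\vartheta(\xi)$ equal $1$ for $|\xi|\le1$ and $0$ for
$|\xi|\ge2$, and put $\psi(\xi)=\vartheta(\xi)-\vartheta(2\xi)$. Cut off $u^\circ$ as in
Lemma \ref{L:box}, with $K=\supp\psi$. Let $\rho=\max(\lfloor D-c\rfloor,-1)$ and define
\begin{equation}\label{E:ext}
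 u(F)=\sum_{\lambda=2^{-j}\lambda_0,\ j\ge0}u^\circ\Bigl(\psi(\xi/\lambda)
 \Bigl(F-\sum_{|\alpha|\le\rho}\frac{\xi^\alpha}{\alpha!}\,\partial_\xi^\alpha F(y,0)\Bigr)\Bigr).
\end{equation}
If $F$ is supported near $o$ and off $L$, this equals $u^\circ(F)$. The convergence of the
series for general $F$ is contained in the estimate below, with $\eps=1$ and $\tau=0$.

It suffices to consider $D<D'<c+\rho+1$. Let $F(x)=(e_\tau G)((x-p)/\eps)$, where $p$ is
subtracted from every point and $G$ is supported in $|y|,|\xi|\le R$. We claim that
\begin{equation}\label{E:claim}
 |u(F)|\le C\,\eps^{\dim\X-D'}B,\qquad
 B=\br\tau^{\rho+1}[\tau]^l\,\|G\|_{m+\rho+1,\,l+\rho+1}.
\end{equation}

\emph{Small scales.} Let $\lambda\le2R\eps$. If $\rho\ge0$, the Taylor remainder in
\eqref{E:ext} equals
\[
 \sum_{|\alpha|=\rho+1}\frac{\rho+1}{\alpha!}\,\xi^\alpha
 \int_0^1(1-\mu)^\rho(\partial_\xi^\alpha F)(y,\mu\xi)\,d\mu .
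\]
If $\rho=-1$ it equals $F$, and what follows applies with $\mu=1$. The map
$(y,\xi)\mapsto(y,\mu\xi)$ preserves $\X$ and does not mix times with spatial variables. It
turns $e_\tau$ into $e_{\tau^\mu}$, where
\[
 \tau^\mu=\mu\tau+(1-\mu)\Bigl(\sum_i\tau_i,0,\dots,0\Bigr).
\]
By convexity $[\tau^\mu]_\pm\le[\tau]_\pm$. Hence $\sigma=\tau^\mu/\eps$ satisfies
$[\lambda\sigma]\le C[\tau]$. The derivatives $\partial_\xi^\alpha$ produce at most a factor
$C(\br\tau/\eps)^{\rho+1}$, and $|\xi^\alpha|\le C\lambda^{\rho+1}$. By Lemma \ref{L:box}(a)
with $r=2R\eps$, the term of scale $\lambda$ is therefore at most
\[
 C\,\eps^{\dim Y}\lambda^{c-D'}(\lambda/\eps)^{\rho+1}B .
\]
The exponent of $\lambda$ is positive, so the sum over these scales obeys \eqref{E:claim}.

\emph{Large scales.} Let $\lambda>2R\eps$. Then $\psi(\xi/\lambda)F=0$, and only the Taylor
polynomial contributes. Apply Lemma \ref{L:box}(b) to the functions $\xi^\alpha\psi(\xi)$.
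The term with index $\alpha$ is at most
\[
 C\lambda^{c+|\alpha|-D'}\int|\partial_\xi^\alpha F(y,0)|\,dy
 \le C\lambda^{c+|\alpha|-D'}\eps^{\dim Y-|\alpha|}B .
\]
Now $c+|\alpha|\le D<D'$. The exponent of $\lambda$ is negative, so this sum also obeys
\eqref{E:claim}.

The operation $u^\circ\mapsto u$ in \eqref{E:ext} commutes with translations in $y$. Hence
\eqref{E:claim} holds for all $\cD^\gamma u$, with the same $m$ and $\rho$. Since
$u_{p,\eps}(e_\tau G)=\eps^{-\dim\X}u(F)$, Lemma \ref{L:crit} completes the proof.
\end{proof}

The next result describes the ambiguity of the extension. It also spares us any study of
the dependence of $\usd$ on the chart.

\begin{Prop}\label{P:local}
{\rm(a)} A distribution supported on $L$ has $\sd\le D$ near $o$ if and only if, near $o$,
it has the form
\begin{equation}\label{E:delta}
 \sum_{|\alpha|\le D-c}b_\alpha(y)\,\partial^\alpha\delta(\xi),\qquad b_\alpha\in C^\infty .
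\end{equation}
In this case it has $\usd\le D$ at $o$.

{\rm(b)} If $\sd u\le D$ near $o$ and $\usd u\le D$ off $L$, then $\usd u\le D$ at $o$.
\end{Prop}

\begin{proof}
(a) A distribution supported on $L$ is locally a finite sum
$\sum b_\alpha(y)\partial^\alpha\delta(\xi)$ with distributions $b_\alpha$. Pair it with
$(\xi/\lambda)^\alpha\vartheta(\xi/\lambda)$, where $\vartheta=1$ near $0$. The result is
$\pm\alpha!\,\lambda^{-|\alpha|}b_\alpha(y)$. So $\sd\le D$ forces $b_\alpha$ to be smooth,
and to vanish if $|\alpha|>D-c$. Conversely, $\cD^\gamma$ acts in \eqref{E:delta} only on the
$b_\alpha$, and rescaling gives factors $\eps^{-c-|\alpha|}$. Lemma \ref{L:crit} then gives
$\usd\le D$, and Lemma \ref{L:box} gives $\sd\le D$.

(b) Restrict $u$ to the complement of $L$, and let $u'$ be the extension provided by Theorem
\ref{T:ext}. By Lemma \ref{L:box} we have $\sd(u-u')\le D$. Now apply (a) to $u-u'$.
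\end{proof}

\section{Extension to the Boundary Diagonal and Renormalization}

We first establish the power counting. By multilinearity it suffices to treat monomials
$A_i$ in an adapted chart. In the bulk case the chart may be centred at any point $o$ of
$M$; Proposition \ref{P:short} and Section 5 apply there without change.

\begin{Prop}\label{P:degree}
{\rm(a)} In the bulk case, $\usd\wt T_0(A)\le[A]$ at every point of $M$.

{\rm(b)} Suppose that {\bf P1}--{\bf P7} hold for fewer than $n$ factors. Then, at every
boundary point and in every adapted chart, $\usd T_0(A)\le[A]$ for fewer than $n$ factors,
and $\usd T_0^\circ(A)\le[A]$ off $L$ for $n$ factors.
\end{Prop}

\begin{proof}
In each part we use induction on $n$. By {\bf P6} and Proposition \ref{P:local}(b), it is
enough to prove the bound off $L$ at order $n$, given the full bound at lower orders. By
compactness, it is enough to do so on a neighbourhood of each point $x\notin L$ of the
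rescaled space.

Suppose first that the $x_i$ do not all coincide. Choose $I$ as in Lemma \ref{L:cover}. For
$i\in I$ and $j\in I^c$ we have $|\bx_i-\bx_j|>v(t_j-t_i)$ on a neighbourhood $\Omega$ of
$x$. This inequality is invariant under translations and dilations. By \eqref{E:cone},
$p+\eps\Omega\subset\cC_I$ for all $p$ near $o$ and all small $\eps$. There {\bf P3} and
{\bf P5} express $T_0^\circ(A)$ as a finite sum of terms
\begin{equation}\label{E:graph}
 \bigl(T_0(A'_I)\otimes T_0(A'_{I^c})\bigr)
 \prod_e(\partial^{\alpha_e}\otimes\partial^{\alpha'_e})\,\omega(x_{i(e)},x_{j(e)}).
\end{equation}
Here $A'$ arises from $A$ by deleting the contracted factors, so that
\begin{equation}\label{E:count}
 [A']+\sum_e(d-2+|\alpha_e|+|\alpha_e'|)=[A].
\end{equation}
Apply $\cD^\gamma$ by the Leibniz rule and rescale. The induction hypothesis and Proposition
\ref{P:short} bound the factors, and Theorem \ref{T:product} bounds their product. The
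exponents add up to any prescribed $D'>[A]$, by \eqref{E:count}. The spatial order is the sum
of those of the two factors $T_0$, so it does not depend on $\gamma$. The same argument
applies to $\wt T$ and $\wt\omega$. In the bulk case there are no other points $x\notin L$,
so (a) is proved.

In (b) there remain the points $x=(q,\dots,q)$ with $z(q)>0$. Let $B$ be a ball around $q$ so
small that its causal hull for the cones \eqref{E:cone} lies in $\{z>0\}$. Then the causal
hull of $p+\eps B$ in $\wt M$ is a bulk region, for all $p\in Y$ near $o$ and all small
$\eps$. On $(p+\eps B)^n$, property {\bf P7} expresses $T_0^\circ(A)$ as a finite sum of terms
\[
 \wt T_0(A')\prod_e(\partial^{\alpha_e}\otimes\partial^{\alpha'_e})\,w(x_{i(e)},x_{j(e)}),
\]
where $i(e)=j(e)$ is allowed and \eqref{E:count} holds again. For $D>d-2$ the kernels
$\eps^D(\cD^\gamma w)_{p,\eps}$ are bounded in $\cW$ on $B\times B$, by Proposition
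\ref{P:short} for $\omega$ and for $\wt\omega$. They are also symmetric. By {\bf F2} they are
bounded in $C^\infty$. Together with (a), this gives the required bound.
\end{proof}

\begin{Thm}[Main Theorem, existence]\label{T:exist}
For every Hadamard state on $M$ and every bulk prescription there are time-ordered products
with the properties {\bf P1}--{\bf P7}.
\end{Thm}

\begin{proof}
Suppose they have been constructed for fewer than $n$ factors. Fix an adapted boundary chart
and a tuple $A$ of monomials in it. By Proposition \ref{P:degree}, Theorem \ref{T:ext} and
Lemma \ref{L:box}, $T_0^\circ(A)$ has an extension with $\sd\le[A]$ near each point of $L$.
For a single monomial of degree at most one we take the constant $A(x;0)$. A partition of
unity in $y$ glues these extensions within the chart. We extend the result multilinearly to
all fields, and glue the charts by a second partition of unity in $y$. We obtain a multilinear
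extension $T_0$ of $T_0^\circ$. It satisfies {\bf P6}, because that property is local,
independent of the chart and stable under smooth factors.

By Proposition \ref{P:local}(b), $\usd T_0(A)\le[A]$ in every adapted boundary chart. In
particular $T_0(A)\in\cT$. This bound is invariant under permutations and implies {\bf P6}, so
we may symmetrize $T_0$. Now define $T$ by {\bf P5}. It agrees with $T^\circ$ off $L$, and
hence has all the properties except possibly {\bf P4}.

Unitarity is obtained as in \cite{EG}. The series $S'(V)=(S(V^*)^{-1})^*$ has the coefficients
\[
 T'(A)=\sum_{(I_1,\dots,I_k)}(-1)^{n+k}\bigl(T(A_{I_1}^*)\star\dots\star T(A^*_{I_k})\bigr)^*,
\]
the sum running over ordered partitions. Inversion and adjunction both reverse products, so
$T'$ is causal. It obeys {\bf P7}, since $\wt T$ is unitary and $w$ is real. Properties
{\bf P1}, {\bf P2} and {\bf P5} are clear. Property {\bf P6} follows by repeated use of the
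estimate for \eqref{E:graph}, which is valid on any bounded set. Below order $n$ we have
$T'=T$. At order $n$ the map $T\mapsto T'$ is thus a real affine involution, and
$\frac12(T+T')$ is a fixed point. This fixed point satisfies {\bf P1}--{\bf P7}.
\end{proof}

The choice of the Hadamard state is immaterial. If $\omega'$ is another one, then
$\omega'-\omega$ is smooth on $M\times M$, and $\Gamma_{\omega'-\omega}$ maps the solutions of
{\bf P1}--{\bf P7} for $\omega$ onto those for $\omega'$.

Define the \emph{index} of a field $A$ on $X$ by $\iota(A)=[A]-\dim X$, with
$\iota(0)=-\infty$.

\begin{Thm}[Main Theorem, counterterms]\label{T:unique}
Let $T$ and $T'$ satisfy {\bf P1}--{\bf P7} for the same state and the same bulk prescription.
Then
\[
 S'(V)=S(V+Z(V)),\qquad Z(V)=\sum_{n\ge1}\frac1{n!}Z_n(V,\dots,V).
\]
Here $Z_n$ is a real, symmetric, multilinear map from fields to fields on $\partial M$. It acts
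by differential operators on the coefficients, and
\begin{equation}\label{E:index}
 \iota\bigl(Z_n(A_1,\dots,A_n)\bigr)\le\sum_i\iota(A_i).
\end{equation}
\end{Thm}

\begin{proof}
We first describe a class of maps $Z_n$. In a chart, let the $A_i$ be monomials and the $f_i$
test functions. Consider the boundary field
\begin{equation}\label{E:Z}
 Z_n(f_1A_1,\dots,f_nA_n)=\sum_{A=A'A''}\ \sum_{|\alpha|\le[A']-c}b^{A'}_\alpha(y)\,
 \partial_\xi^\alpha\prod_if_i(x_i)A''_i(x_i;\varphi)\Big|_{\xi=0}.
\end{equation}
The first sum runs over all ways of splitting the factors of each $A_i$ into two groups, and
the $b_\alpha^{A'}$ are smooth. We call $Z_n$ \emph{admissible} if it is real, symmetric and a
locally finite sum of maps \eqref{E:Z}, and if, for $n=1$, it annihilates fields of degree at
most one. The field \eqref{E:Z} has dimension at most $[A]-c$, which is \eqref{E:index}. It
depends on $\varphi$ only through the coefficients of the shifted fields $f_iA_i^\varphi$.
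Hence $Z_n(A)^\varphi=Z_n(A^\varphi)$.

We claim that for admissible $Z$ the coefficients $T^Z$ of $S(V+Z(V))$ satisfy
{\bf P1}--{\bf P7}. They are sums over partitions of $\{1,\dots,n\}$. In each term $T$ is applied
to one field per block $I$, namely $Z_{|I|}(A_I)$ or, for a singleton, possibly $A_i$ itself.
Properties {\bf P2}, {\bf P4}, {\bf P5} and the algebraic part of {\bf P1} are immediate. The
points of a block coincide, so on $\cC_I$ no block meets both $I$ and $I^c$; this gives
{\bf P3}. Terms which contain $Z$ vanish unless some point lies on $\partial M$; this gives
{\bf P7}.

For the remaining properties, apply the Leibniz rule to \eqref{E:Z}. It becomes a sum of terms
$\partial_\xi^\alpha(\otimes_if_i)|_{\xi=0}\,B_\alpha$ with $[B_\alpha]\le[A]-c-|\alpha|$. Thus
$T_0^Z(A)$ is a sum of derivatives of push-forwards of distributions $T_0(B_1,\dots,B_k)$ along
partial diagonals, up to smooth factors. On a partial diagonal $e_\tau$ restricts to
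$e_{\tau'}$ with $[\tau']\le[\tau]$ and $\sum\tau_j'=\sum\tau_i$. By \eqref{E:total}, the
push-forward therefore preserves boundedness in $\cT^m$. Push-forwards and derivatives commute
with $\cD$, and for each block they raise the degree by $c+|\alpha|$. So $T_0^Z(A)\in\cT$ and
$\usd T_0^Z(A)\le[A]$, by Proposition \ref{P:degree}. The claim is proved.

Now suppose that admissible $Z_1,\dots,Z_{n-1}$ have been found such that $T^Z=T'$ below order
$n$. By Proposition \ref{P:off}, the difference $T'_0-T^Z_0$ at order $n$ is supported on $L$.
By Proposition \ref{P:local}(a) it has the form \eqref{E:delta}. Together with {\bf P5}, this
shows that
\[
 i^{n-1}\int(T'-T^Z)(A)=\int_{\partial M}W_n(A),
\]
where $W_n$ is a sum of maps \eqref{E:Z}, glued by a partition of unity in $y$. The left side is
symmetric, and it is real by {\bf P4}. After averaging we may assume that $W_n$ is admissible.

On single boundary fields, $T$ acts as the identity plus a map which lowers the degree and does
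not raise the dimension. This follows from {\bf P1}, {\bf P5} and {\bf P6} with $c=0$. It is
real, commutes with shifts and is linear over smooth functions. Hence it has an inverse with the
same properties. Put $Z_n=T^{-1}\circ W_n$. This map commutes with shifts, and its values at
$\varphi=0$ involve at most $[A]-c$ derivatives $\partial_\xi$ of the $f_i$. So it is again of
the form \eqref{E:Z}, and it is admissible. Adding it to $Z$ leaves the lower orders unchanged
and gives $T^Z=T'$ at order $n$.
\end{proof}

The proof shows also that every admissible $Z$ does occur. We can now read off the
classification. Let $d\ge3$, and let $\iota$ be the largest index of a term of the interaction.
A non-zero boundary field has index at least $-(d-1)$.
\begin{itemize}
\item If $\iota<0$, no boundary counterterms occur at orders $n>(d-1)/|\iota|$.
\item If $\iota=0$, the boundary counterterms of all orders are combinations of the finitely many
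monomials of dimension at most $d-1$.
\item If $\iota>0$, the bound grows with the order. For the bulk interaction $\varphi^k$, the terms
with $\alpha=0$ in \eqref{E:Z} then admit arbitrarily high powers of $\varphi$.
\end{itemize}
For $\varphi^k$ in the bulk we have $\iota=k(d-2)/2-d$. The three cases are thus the
superrenormalizable, renormalizable and non-renormalizable interactions of Minkowski space. For
$d=2$, every bulk polynomial without derivatives has $\iota=-2$ and admits no boundary counterterm
at all. For $\varphi^4$ in four dimensions, the boundary counterterms which are even in $\varphi$
are $1$, $\varphi^2$, $\varphi\,\partial_\nu\varphi$ and first tangential derivatives of
$\varphi^2$, with smooth coefficients. This agrees with the list expected from the Euclidean half
space \cite{Sym,DD,BK2}.

\section{Summary and Outlook}

A timelike boundary requires no change of the renormalization in the interior. It adds only
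surface terms, whose dimensions are bounded as in flat space. The shape of the boundary and the
behaviour of reflected rays played no role in the proof. The analytic input was an energy
estimate, elliptic regularity and finite propagation speed.

Some questions remain open. We worked with a fixed splitting of $M$. We have not shown that our
class of states is independent of this splitting, nor compared it with the classes of
\cite{CS,CDJ}. The coefficients of the surface counterterms are arbitrary smooth functions, as the
bulk coefficients were in \cite{BF}. One expects that they can be restricted to polynomials in the
curvature, the second fundamental form, the parameters of the free field and their derivatives,
in the manner of \cite{HW1,HW2}; this is not proved here. Finally, all statements concern formal
power series.

\end{document}
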